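# All finite-size corrections at the hard edge of the Jacobi β-ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every β > 0 and all real exponents a, b > −1, we expand the joint law of the k smallest eigenvalues of the Jacobi β-ensemble to all orders in N⁻². The expansion holds in total variation and is uniform in b, so it includes the Laguerre ensemble. Every correction is a differential operator with polynomial coefficients applied to the limit law. The same operators give the corrections to the gap generating function and the correlation functions. We compute them through order N⁻⁴.

## 1. Introduction

The Jacobi β-ensemble is the law of $0<x_1<\dots<x_N<1$ with density proportional to
$$\prod_i x_i^a(1-x_i)^b\,|\Delta(x)|^\beta,\qquad \Delta(x)=\prod_{i<j}(x_j-x_i).$$
For β = 2 and integers a, b, these are the eigenvalues of a complex double Wishart matrix. The map $x\mapsto1-x$ exchanges a and b, so our results also apply to the largest eigenvalues.

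### 1.1 Previous results

The hard-edge limit for general β is due to Ramírez and Rider [RR] in the Laguerre case, and to Holcomb and Moreno Flores [HM] in the Jacobi case. The following is known about corrections to it.

* Moreno-Pozas, Morales-Jimenez and McKay [MMM] treated β = 2 and integers a, b. With F the limiting distribution function, they conjectured
$$\mathbb P(N^2x_1\le s)=F(s)+\frac{a+b}{N}\,sF'(s)+O(N^{-2}).\tag{1}$$
They proved this for a ≤ 1, and for a = 2 with b ≤ 2.
* Forrester and Li [FL] obtained the 1/N correction for β = 2 and general exponents. Winn [W] obtained it for all β > 0 and integer a. The Laguerre analogue of Winn's result is due to Forrester and Trinh [FT].
* Liu, Mao and Zhang [LMZ] proved that complete expansions exist for Laguerre-type ensembles with β = 2.
* The strongest results I know for the Jacobi ensemble are those of Forrester, Rahman and Shen [FRS]. For **even β**, they expand correlation functions and gap generating functions in inverse even powers of
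$$\hat N=N-\tfrac12+(a+b+1)/\beta .$$
They express the first two corrections for **β = 2**, and the first for **β = 1, 4**, as differential operators applied to the limit. For general β they **conjecture** the form of the second-order operator that gives the first correction.

We prove evenness and the differential-operator structure for **every β > 0, every real a > −1, and every order**. Bornemann [B] studied the analogous structure at the soft edge for β = 1, 2, 4.

### 1.2 Results

Put
$$\theta=\frac\beta2,\qquad \rho=1-\theta,\qquad c=1-\frac{6\rho^2}{\theta},\qquad h(\gamma)=\frac{\gamma(\gamma+2\rho)}{4\theta},$$
$$\nu=\theta N+\frac a2,\qquad \mu=\nu+b+\rho,\qquad \varepsilon=\frac{\theta}{2\mu\nu},\qquad \eta=\frac{\varepsilon^2}{\theta}(\mu^2+\nu^2-\rho^2).$$
Uniformly in b > −1, we have $\eta\asymp N^{-2}$ and $\varepsilon^2=O(N^{-4})$. Rescale the eigenvalues by
$$\xi_i=\frac{x_i}{\varepsilon(2-x_i)}.$$
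Let $f_k^{N,b}$ be the density of $(\xi_1,\dots,\xi_k)$ on the chamber $0<\xi_1<\dots<\xi_k$, with $f_k^{N,b}=0$ for k > N.

For j ≥ 0, the operator $D_j$ acts on densities and correlation functions by
$$D_jf=\sum_i\partial_i(\xi_i^{j+1}f).$$
On distribution functions and generating functions it acts by $D_jF=s^{j+1}\partial_sF$.

**Theorem 1.** Let β > 0 and a > −1. There are smooth probability densities $f_k$ and a formal series
$$\mathcal V=\sum_{i,j\ge0}\eta^i\varepsilon^{2j}V_{ij},\qquad V_{00}=1,$$
with the following properties. Each $V_{ij}$ with $(i,j)\neq(0,0)$ is a noncommutative polynomial in $D_0,D_1,\dots$ without constant term. It has order at most 2i + 3j, has coefficients in $\mathbb Q[c,h(a)]$, and does not depend on k. Write $\mathcal V_p$ for the sum over $i+2j<p$.

(i) For all k and p there are C and $N_0$ such that, for $N\ge N_0$ and all b > −1,
$$\|f_k^{N,b}-\mathcal V_pf_k\|_{L^1}\le CN^{-2p}.$$

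(ii) For all p and $s_0$ there are C and $N_0$ such that, for $N\ge N_0$, all b > −1, all k ≥ 1 and $\xi_k\le s_0$,
$$|f_k^{N,b}(\xi)-\mathcal V_pf_k(\xi)|\le CN^{-2p}e^{-k^2}\prod_i\xi_i^a .$$

(iii) Put
$$X=D_0+h(a),\qquad Q=D_1+X(X-1),\qquad R=3D_1(X-1)+2X(X-1)(X-2).$$
Then $\mathcal V=U/(U|_{D_0=D_1=\dots=0})$, where, up to terms with $i+2j\ge3$,
$$U=1-\frac\eta3Q+\eta^2\Big(\frac{Q^2}{18}-\frac{2(D_2+R)}{15}-\frac{c+5}{45}Q\Big)+\frac{\varepsilon^2}{15}(6D_2+R+cQ).\tag{2}$$

Letting b → ∞ at fixed N gives the same theorem for the Laguerre weight $\lambda^ae^{-\lambda}$, with $\xi=\nu\lambda/\theta$, $\varepsilon=0$ and $\eta=\theta/(4\nu^2)$.

**Corollary 2.** Each of the following quantities equals $\mathcal V_p$ applied to its limit, up to an error $O(N^{-2p})$ that is uniform in b.

(a) The distribution function $\mathbb P(\xi_k\le s)$, uniformly in s > 0.

(b) The generating function $\mathbb E\,z^{\#\{i:\,\xi_i\le s\}}$, uniformly for bounded s and bounded complex z.

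(c) The l-point correlation function at bounded $0<s_1<\dots<s_l$. Here the error carries a factor $\prod s_i^a$, and derivatives are understood distributionally.

In particular, the limit $F_k$ in (a) is smooth on (0, ∞), and
$$\mathbb P(\xi_k\le s)=F_k-\frac\eta3\Big(s^2F_k''+\big(s^2+2h(a)s\big)F_k'\Big)+O(N^{-4}).\tag{3}$$
For k = 1 and a ≠ 0 the correction is not identically zero, so the rate N⁻² is exact.

**Corollary 3.** Fix b. Let $G_N(s)$ be the quantity in (a) or (b), with $\xi_i$ replaced by $\theta\hat N^2x_i$, and let G be its limit. Uniformly for bounded s, $G_N$ has a complete expansion in powers of $\hat N^{-2}$. Every coefficient is a differential operator with polynomial coefficients applied to G, and
$$G_N=G-\frac{1}{3\beta\hat N^2}\Big(s^2G''-2s^2G'+\frac{a(a+2-\beta)+3(b+1-\beta/2)^2}{\beta}\,sG'\Big)+O(N^{-4}).\tag{4}$$

Thus a second-order relation of the kind conjectured in [FRS] holds for all β > 0; formula (4) states it in our normalisation. Formula (1), and its analogue for all β and real a, follow by replacing $\hat N$ with N and re-expanding.

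The constants can be checked in two cases. For a = 0 one has exactly $\mathbb P(\xi_1>s)=\big(\frac{1-\varepsilon s}{1+\varepsilon s}\big)^{1/(2\varepsilon)}$, which agrees with (2). For the β = 2 Laguerre ensemble, $V_{10}$ reproduces the Bessel-function formula of [FT] for the N⁻² correction to the density.

### 1.3 Method

Section 2 constructs U in a Whittaker module of the Virasoro algebra. Section 3 proves that expansions exist for moments of characteristic polynomials, by coupling neighbouring ensembles. Section 4 identifies the coefficients, first for special exponents by a maximum principle and then for general exponents by analytic continuation. Section 5 deduces the results.

Several ideas come from elsewhere. Whittaker vectors as limits of heavy primary fields, and their expansion in descendants, appear in [G, GT]. Consistency of β-ensembles under interlacing is used in [AN]. The differential equations in Section 4 are those of [BPZ]; see [K] for Selberg integrals. Bourgade and Huang [BH] use related equations to characterise bulk and soft-edge limits. Beyond textbook analysis and algebra, the only results we quote are the Selberg and Dixon–Anderson integrals.

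## 2. The series U

Consider the Virasoro algebra
$$[L_k,L_l]=(k-l)L_{k+l}+\tfrac c{12}(k^3-k)\delta_{k+l,0}.$$
Let $\mathcal W$ be the module over $\mathbb Q[c]$ induced from a vector $v_0$ with $L_1v_0=-v_0$ and $L_kv_0=0$ for k ≥ 2. By the Poincaré–Birkhoff–Witt theorem, each vector is uniquely $uv_0$ with u in the enveloping algebra of $\mathrm{span}(L_0,L_{-1},\dots)$.

Give $L_{1-j}$ degree j. Let $\mathcal W_d$ be the span of the monomials of degree at most d, with $\mathcal W_d=0$ for d < 0. Set
$$\chi_1=-1,\qquad\chi_2=\eta,\qquad\chi_{k+2}=\varepsilon^2\chi_k .$$

**Lemma 4.** There is a formal series $v=\sum\eta^i\varepsilon^{2j}v_{ij}$, with $v_{00}=v_0$ and $v_{ij}\in\mathcal W_{2i+3j}$, such that
$$(L_k-\varepsilon^2L_{k-2})v=\chi_kv\qquad(k\ge1).\tag{5}$$
We may take $v=Uv_0$, where U begins as in (2), with $X=L_0$ and $D_j=L_{-j}$ for j ≥ 1.

*Proof.* Put $\Lambda_k=L_k+\delta_{k1}$ for k ≥ 1. The graded space of $\mathcal W$ is the polynomial ring in the symbols $e_j$ of $L_{1-j}$, j ≥ 1. Induction on the length of a monomial shows that $\Lambda_k\mathcal W_d\subset\mathcal W_{d-k}$, and that $\Lambda_k$ acts on symbols as
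$$\sum_{j\ge k}(k+j-1)e_{j-k}\frac{\partial}{\partial e_j},\qquad e_0=-1.\tag{6}$$

We first show that if $r_k\in\mathcal W_{d-k}$ satisfy
$$\Lambda_kr_l-\Lambda_lr_k=(k-l)r_{k+l},\tag{7}$$
then there is $u\in\mathcal W_d$ with $r_k=\Lambda_ku$ for all k.

Let $\bar r_k$ be the symbol of $r_k$ in degree d − k, and let J be maximal with $\bar r_J\ne0$. By (7), $\bar r_J$ is killed by (6) for every k > J. It therefore depends only on $e_1,\dots,e_J$, as one sees by taking k to be the largest index of a variable occurring in it.

On polynomials in $e_1,\dots,e_J$, the operator (6) vanishes for k > J and equals $-(2J-1)\partial/\partial e_J$ for k = J. Integrating in $e_J$ and lifting, we find $u'\in\mathcal W_d$ such that subtracting $\Lambda_ku'$ from each $r_k$ lowers J. When all symbols vanish, we lower d. The process ends at d = 0, which proves the claim.

Now let $Y_k=L_k-\varepsilon^2L_{k-2}-\chi_k$. Its constant term in $(\eta,\varepsilon^2)$ is $\Lambda_k$, and for k ≠ l,
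$$[Y_k,Y_l]=(k-l)(Y_{k+l}-\varepsilon^2Y_{k+l-2}).$$
Suppose a partial sum v′ solves (5) in total degree below i + j. The coefficients $r_k$ of $\eta^i\varepsilon^{2j}$ in $Y_kv'$ then satisfy (7) and lie in $\mathcal W_{2i+3j-k}$. Take $v_{ij}=-u$.

For the first terms, the commutation relations give the following table. The $\Lambda_k$ with k ≥ 4 kill all four vectors.

| vector | $\Lambda_1$ | $\Lambda_2$ | $\Lambda_3$ |
|---|---|---|---|
| $Qv_0$ | 0 | $-3v_0$ | 0 |
| $Q^2v_0$ | 0 | $-(6Q+12L_0+6)v_0$ | $-12v_0$ |
| $L_{-2}v_0$ | $3L_{-1}v_0$ | $(4L_0+c/2)v_0$ | $-5v_0$ |
| $Rv_0$ | $-3L_{-1}v_0$ | $-9L_0v_0$ | 0 |

Equation (5) requires the rows of $v_{10}$, $v_{20}$ and $v_{01}$ to be $(0,v_0,0)$, $(0,v_{10},0)$ and $(L_{-1}v_0,L_0v_0,-2v_0)$. The coefficients in (2) satisfy this. ∎

We write $U_A$ for the scalar series obtained from U by substituting $L_0\mapsto h(A)$ and $L_{-j}\mapsto0$ for j ≥ 1.

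## 3. Existence of expansions

In Sections 3 and 4 we use the ensemble of M points with exponents A > −1 and b > −1. Put
$$n=\theta M,\qquad m=n+b+\rho,\qquad \nu=n+\tfrac A2,\qquad \mu=m+\tfrac A2,\qquad b'=-(\mu+\nu+\rho),$$
and define ε and η from ν and μ as before. Later we take M = N − k and A = a + 2θk, which gives the same ν and μ as in Section 1. We assume $n\ge8(1+\theta+|A|)$.

The variables $y_j=2\varepsilon(1-x_j)/x_j$ have density proportional to
$$\prod_jy_j^b(y_j+2\varepsilon)^{b'}\,|\Delta(y)|^{2\theta}.\tag{8}$$
We also allow μ = ∞, where the weight is $y^{-A-2-2\theta(M-1)}e^{-\theta/(\nu y)}$. At fixed M, the expectations below converge to their μ = ∞ values by dominated convergence in the variables $mx_j$.

For $t\in[0,T]^r$, $\gamma\in\mathbb C^r$ and $0\ne\alpha\in\mathbb N_0^r$, define
$$\Psi=\prod_{i,j}(1+t_iy_j)^{\gamma_i},\qquad u_{ij}=\frac{t_iy_j}{1+t_iy_j},\qquad q_\alpha=\sum_j\prod_iu_{ij}^{\alpha_i}.$$
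Let $\mathcal A$ be the algebra of real polynomials in the $\gamma_i$ and $q_\alpha$, with $\deg\gamma_i=1$ and $\deg q_\alpha=|\alpha|$. Let $\|P\|$ be the sum of the absolute values of the coefficients of P. Put
$$\langle P\rangle_{\nu,\mu}(t,\gamma)=\mathbb E[P\Psi].$$

Let $0\le g\le A_+=\max(A,0)$. Call (t, γ) *admissible*, with exponent g, if
$$\sum_{i:\,t_i\ge\tau}\operatorname{Re}\gamma_i\le g\qquad\text{for all }\tau>0.$$
Summation by parts then gives $|\Psi|\le\Pi^g$, where $\Pi=\prod_j(1+Ty_j)$. Also $q_\alpha\le q$, where $q=\sum_ju_j$ and $u_j=Ty_j/(1+Ty_j)$. Set
$$K=2+|A|+r+T+\sum_i|\gamma_i|.$$

In this section, constants C depend only on θ, on deg P, and on the order of the moment or expansion. A linear map of $\mathcal A$ is *tame* if it sends each P to a polynomial of degree at most C and norm at most $(2+|A|+r)^C\|P\|$. Since $t_i\partial_{t_i}u_{ij}=u_{ij}-u_{ij}^2$, there are tame maps $\vartheta_i$ with
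$$t_i\partial_{t_i}(P\Psi)=(\vartheta_iP)\Psi.$$

**Lemma 5.** For each integer l ≥ 0, $\ \mathbb E[(1+q)^l\,\Pi^g]\le CK^le^{Cg\sqrt T}$.

*Proof.* Let $\mathbb E_g$ denote expectation under (8) tilted by $\Pi^g$, and put $q_2=\sum u_j^2\le\min(q,q^2)$. Integrate by parts with the vector field $\sum_jy_ju_j\partial_{y_j}$. There are no boundary terms, since g < A + 1.

The divided difference of $y\mapsto Ty^2/(1+Ty)$ at $y_i,y_j$ is $u_i+u_j-u_iu_j$, and $b+b'=-A-2-2\theta(M-1)$. We obtain
$$\mathbb E_g\Big[q^l\big(Aq+\theta(q^2-q_2)+(1-g)q_2\big)\Big]=\mathbb E_g\Big[q^lZ+lq^{l-1}\sum_ju_j^2(1-u_j)\Big],$$
where
$$Z=2\varepsilon|b'|\sum_j\frac{u_j}{y_j+2\varepsilon}\le2\varepsilon|b'|MT\le CT.$$
Hence $\mathbb E_gq^{l+2}\le CK(\mathbb E_gq^{l+1}+\mathbb E_gq^l)$, and Hölder's inequality gives $\mathbb E_gq^l\le CK^l$.

It remains to bound $\mathbb E\,\Pi^g$ when $0<g\le A$. The identity with l = 0 then gives $\min(\theta,1)\,\mathbb E_gq^2\le CT$. So
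$$T\partial_T\log\mathbb E\,\Pi^g=g\,\mathbb E_gq\le Cg\sqrt T,$$
and we integrate from T = 0. ∎

Write $\mathcal B$ for any bound of the form $\|P\|K^Ce^{Cg\sqrt T}$. Lemma 5 gives $|\langle P\rangle_{\nu,\mu}|\le\mathcal B$.

**Proposition 6.** For admissible (t, γ), the limit $\langle P\rangle_*=\lim_{\nu\to\infty}\langle P\rangle_{\nu,\mu}$ exists uniformly in μ. There are tame maps $J_{ij}$, with $J_{00}$ the identity, such that for every p,
$$\langle P\rangle_{\nu,\mu}=\sum_{i+j<p}\nu^{-i}\mu^{-j}\langle J_{ij}P\rangle_*+O(\mathcal B\nu^{-p}).$$

*Proof.* Let κ be either ν or μ. We lower κ by θ and keep the other parameter fixed, suppressing it from the notation.

**Step 1: a coupling.** We use the Dixon–Anderson formula [F, Ch. 4]. Let $z_j$ be distinct real points, and let $(w_j)$ be Dirichlet distributed with parameters $d_j>0$. The zeros $\hat z_i$ of $\sum_jw_j/(z-z_j)$ interlace the $z_j$ and have probability density
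$$\frac{\Gamma(\sum d_j)}{\prod\Gamma(d_j)}\;\frac{|\Delta(\hat z)|\prod_{i,j}|\hat z_i-z_j|^{d_j-1}}{\prod_{i<j}|z_i-z_j|^{d_i+d_j-1}}.\tag{9}$$

Apply this to $y_1,\dots,y_M$, each with parameter θ. If κ = μ, add the point 0 with parameter m − n, which is positive whenever the lowered ensemble exists. In both cases the parameters sum to κ − A/2.

Call the zeros $\hat y_i$, and put $\hat x_i=2\varepsilon/(\hat y_i+2\varepsilon)$. The joint density of $(x,\hat x)$ is proportional to $|\Delta(x)\Delta(\hat x)|\prod|x_j-\hat x_i|^{\theta-1}$ times
$$\prod_jx_j^{A+n-\theta}(1-x_j)^b\prod_i\hat x_i^{-n}\quad(\kappa=\nu),\qquad\quad\prod_jx_j^{A+m-\theta}\prod_i\hat x_i^{-m}(1-\hat x_i)^{b-\theta}\quad(\kappa=\mu).$$

Integrate out x using (9), with nodes $0,\hat x,1$ in the first case and $0,\hat x$ in the second. Then $\hat x$ is a Jacobi ensemble with parameters (M − 1, A, b + θ) or (M, A, b − θ), respectively. In both cases this is the ensemble with κ lowered by θ. Accounting for the change in ε,
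$$\langle P\rangle_{\kappa-\theta}(t)=\mathbb E\Big[(P\Psi)\Big(\hat y;\frac{\kappa t}{\kappa-\theta}\Big)\Big].\tag{10}$$

**Step 2: expanding one step.** Let $Y=\mathrm{diag}(y)$ and $w=(w_1,\dots,w_M)^{\mathsf T}$. The $\hat y_i$ are the nonzero eigenvalues of $\hat Y=Y(I-\mathbf 1w^{\mathsf T})$. Put
$$S_\alpha=\sum_jw_j\prod_iu_{ij}^{\alpha_i},\qquad S_i=\sum_jw_ju_{ij},\qquad S=\sum_jw_ju_j,$$
so that $0\le S_\alpha\le S\le1$. With $\mathsf U_i=\mathrm{diag}(u_{ij})_j$, the rank-one update formulas give
$$\frac{\det(I+t_i\hat Y)}{\det(I+t_iY)}=1-S_i,\qquad t_i\hat Y(I+t_i\hat Y)^{-1}=\mathsf U_i-\frac{\mathsf U_i\mathbf 1w^{\mathsf T}(I-\mathsf U_i)}{1-S_i}.$$
Taking traces of products, we see that $(P\Psi)(\hat y;t)$ equals $\Psi(y;t)\prod_i(1-S_i)^{\gamma_i}$ times a polynomial in the $\gamma_i$, $q_\alpha(y)$, $S_\alpha$ and $(1-S_i)^{-1}$.

Expand in the $S_\alpha$ about 0, through degree p. The remainder is at most
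$$\|P\|K^C(1+q)^C\,\Pi^g\,S^{p+1}.\tag{11}$$
For $S\le1/K$ this is Taylor's theorem. For $S>1/K$, bound the function and its Taylor polynomial separately and use $1\le(KS)^{p+1}$. Here interlacing gives $q(\hat y)\le q(y)$ and $\Pi(\hat y)\le\Pi(y)$.

The Dirichlet moments are
$$\mathbb E[S_{\alpha_1}\cdots S_{\alpha_l}\mid y]=\frac1{(\kappa-A/2)_l}\sum_{\pi\in\mathfrak S_l}\ \prod_{\text{cycles }\mathfrak c\text{ of }\pi}\theta\,q_{\sum_{i\in\mathfrak c}\alpha_i},$$
where $(\cdot)_l$ is the rising factorial. In the same way, $\mathbb E[S^l\mid y]\le C\kappa^{-l}(1+q)^l$. By Lemma 5, (11) therefore has mean $O(\mathcal B\kappa^{-p-1})$.

The Taylor term of degree l has mean $\langle P_l\rangle_\kappa/(\kappa-A/2)_l$, where $P\mapsto P_l$ is tame. Clearly $P_0=P$. To first order, $\log\Psi$ changes by $-\sum_i\gamma_iS_i$, and $q_\alpha$ changes by $-\sum_i\alpha_i(S_\alpha-S_{\alpha+\mathbf e_i})$, where $\mathbf e_i$ is the i-th unit vector. Hence
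$$P_1=-\theta\sum_i\vartheta_iP.$$

The dilation of t in (10) is generated by $\sum_i\vartheta_i$ and has logarithm $\theta/\kappa+O(\kappa^{-2})$. Expanding it by Taylor's theorem, we find that the terms of order 1/κ cancel. So there are tame maps $H_l$ with
$$\langle P\rangle_{\kappa-\theta}-\langle P\rangle_\kappa=\sum_{l=2}^p\kappa^{-l}\langle H_lP\rangle_\kappa+O(\mathcal B\kappa^{-p-1}).\tag{12}$$
This is uniform in the other parameter. For κ = ν it therefore also holds at μ = ∞.

**Step 3: summation.** Take either κ = μ with ν fixed, or κ = ν with μ = ∞. Sum (12) over κ + θ, κ + 2θ, …. The case p = 1 shows that $\langle P\rangle_\kappa$ converges, with error $O(\mathcal B/\kappa)$.

For l ≥ 2, the sum $\sum_{j\ge1}(\kappa+j\theta)^{-l}$ has an Euler–Maclaurin expansion beginning at $\kappa^{1-l}$. Thus inserting an expansion with error $O(\mathcal B\kappa^{1-p})$ on the right of (12) and summing yields one with error $O(\mathcal B\kappa^{-p})$. By induction, expansions exist to all orders, with tame coefficient maps.

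Expand first in μ, and then expand the resulting coefficients in ν at μ = ∞. Since μ > ν − θ, the proposition follows. ∎

The convergence is uniform for bounded K. So $\langle P\rangle_*$ is continuous on the admissible set and bounded by $\mathcal B$. It is holomorphic on open sets of admissible γ. The rule $t_i\partial_{t_i}\langle P\rangle=\langle\vartheta_iP\rangle$ also passes to the limit along admissible paths.

## 4. Identification of the coefficients

### 4.1 A Coulomb integral

Take points $\sigma_0=s$ and $\sigma_i=s-t_i\le s$, $1\le i\le r$, in $(-1/\varepsilon,1/\varepsilon)$. Give them charges $\gamma_i$, where $\gamma_0=A-\sum_{i\ge1}\gamma_i$. With $\omega(z)=(1-\varepsilon z)^b(1+\varepsilon z)^{b'}$, define
$$B(\sigma,\gamma)=\frac1{\mathcal Z}\prod_{i=0}^r\omega(\sigma_i)^{\gamma_i/(2\theta)}\int_{(s,1/\varepsilon)^M}\prod_j\Big[\omega(z_j)\prod_{i=0}^r(z_j-\sigma_i)^{\gamma_i}\Big]|\Delta(z)|^{2\theta}dz.\tag{13}$$
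The constant $\mathcal Z$ is chosen so that B = 1 when all $\sigma_i=0$.

Substitute $y=(1+\varepsilon s)(1-\varepsilon z)/(z-s)$, and put
$$\tilde t_i=\frac{t_i}{(1+\varepsilon s)(1-\varepsilon\sigma_i)}.$$
Then
$$y+2\varepsilon=\frac{(1-\varepsilon s)(1+\varepsilon z)}{z-s},\qquad \Big|\frac{dy}{dz}\Big|=\frac{1-\varepsilon^2s^2}{(z-s)^2},\qquad1+\tilde t_iy=\frac{(z-\sigma_i)(1-\varepsilon s)}{(z-s)(1-\varepsilon\sigma_i)}.$$
Comparing with (8) gives
$$B=e^{-s}\,\Omega\,\langle1\rangle_{\nu,\mu}(\tilde t,\gamma),\tag{14}$$
where
$$e^{-s}\Omega=\Big(\frac{1-\varepsilon s}{1+\varepsilon s}\Big)^{\frac1{2\varepsilon}}(1-\varepsilon^2s^2)^{-h(A)}\prod_{i\ge1}\bigg[\Big(\frac{1-\varepsilon\sigma_i}{1-\varepsilon s}\Big)^{\mu+\nu-A-\rho}\Big(\frac{1+\varepsilon s}{1+\varepsilon\sigma_i}\Big)^{\mu+\nu+\rho}\bigg]^{\frac{\gamma_i}{2\theta}}.\tag{15}$$

From now on $T=\max t_i$, and K includes an extra summand |s|. As functions of $(1/\nu,1/\mu)$, both $\log\Omega$ and $\log(\tilde t_i/t_i)$ are holomorphic and bounded on a polydisc of radius $1/(CK^2)$, and both vanish at its centre. The $\tilde t_i$ are ordered like the $t_i$, so geometric interpolation between t and $\tilde t$ preserves admissibility.

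Taylor's theorem and Proposition 6 now give, for admissible (t, γ), large ν and $K\le\nu^{1/3}$,
$$B=\sum_{i+j<p}\nu^{-i}\mu^{-j}B_{ij}+O\big(\nu^{-p}K^Ce^{Cg\sqrt T-s}\big).\tag{16}$$
The leading term is $B_*:=B_{00}=e^{-s}\langle1\rangle_*$. Every $B_{ij}$ lies in the space $\mathcal C$ of finite sums of functions
$$(\text{polynomial in }\sigma,\gamma)\cdot e^{-s}\langle P\rangle_*(t,\gamma).$$

For j ≥ −1, with $\partial_i=\partial/\partial\sigma_i$, define
$$\Xi=\prod_{0\le i<l\le r}|\sigma_i-\sigma_l|^{\gamma_i\gamma_l/(2\theta)},\qquad\ell_j=\sum_{i=0}^r\big(\sigma_i^{j+1}\partial_i+(j+1)h(\gamma_i)\sigma_i^j\big).$$
The $\ell_j$ satisfy the same commutation relations as the $L_{-j}$. With $\mathsf p_l=\sum_i\gamma_i\sigma_i^l$, direct differentiation gives
$$\hat\ell_j:=\Xi^{-1}\ell_j\,\Xi=\sum_i\sigma_i^{j+1}\partial_i+\frac1{4\theta}\sum_{l=0}^j\mathsf p_l\mathsf p_{j-l}+\frac{\rho(j+1)}{2\theta}\mathsf p_j.\tag{17}$$

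Since $t_i$ divides $s^{j+1}-\sigma_i^{j+1}$, the operators $\hat\ell_j$ preserve $\mathcal C$. By tameness, each $B_{ij}$, and its image under any fixed product of the $\hat\ell_l$, is
$$O\big(K^Ce^{Cg\sqrt T-s}\big).\tag{18}$$

Write $U(\hat\ell)$ for U with each $L_{-j}$ replaced by $\hat\ell_j$.

**Proposition 7.** Suppose $t_1>\dots>t_r>0$ and $\operatorname{Re}(\gamma_1+\dots+\gamma_l)<A_+$ for $1\le l\le r$. Then, as formal series in 1/ν and 1/μ,
$$\sum_{i,j}\nu^{-i}\mu^{-j}B_{ij}=U_A^{-1}\,U(\hat\ell)B_*.\tag{19}$$

The rest of this section proves the proposition. In §§4.2–4.3 we take $\gamma_1=\dots=\gamma_r=-\theta$. Every $t\in[0,\infty)^r$ is then admissible with g = 0.

### 4.2 Both sides solve the same equations

For $1\le i\le r$, put
$$\mathcal S_i=\frac1\theta\partial_i^2-\sum_{0\le l\le r,\ l\ne i}\Big(\frac{\partial_l}{\sigma_i-\sigma_l}+\frac{h(\gamma_l)}{(\sigma_i-\sigma_l)^2}\Big).$$

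**Lemma 8.** At distinct points, $\Phi=\Xi B$ satisfies
$$(\ell_{-1}-\varepsilon^2\ell_1)\Phi=-\Phi,\tag{20}$$
$$(1-\varepsilon^2\sigma_i^2)\mathcal S_i\Phi-\varepsilon^2(\sigma_i\ell_{-1}+\ell_0)\Phi=\sum_{k\ge2}\chi_k\sigma_i^{k-2}\,\Phi.\tag{21}$$

*Proof.* Up to a constant, Φ is the z-integral of
$$F=\prod_{p<q}|\zeta_p-\zeta_q|^{g_pg_q/(2\theta)}.$$
Here the points $\zeta_p$, with charges $g_p$, are the $\sigma_l$ with charges $\gamma_l$, the $z_j$ with charge 2θ, and $1/\varepsilon$, $-1/\varepsilon$ with charges b, b′.

For a function φ, let $\mathcal L^p_\varphi=\varphi(\zeta_p)\partial_{\zeta_p}+h(g_p)\varphi'(\zeta_p)$. The total charge is −2ρ. So (17), applied to all the points, gives
$$\sum_p\mathcal L_\varphi^pF=0\qquad\text{for polynomials φ of degree at most 2}.\tag{22}$$

Put $u=\sigma_i$ and $d_p=1/(u-\zeta_p)$. Then
$$\theta^{-1}\partial_i^2F=\sum_{p\ne i}\mathcal L^p_{1/(u-\cdot)}F,\tag{23}$$
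because both sides equal $F\big[(\sum g_pd_p)^2+2\sum g_pd_p^2\big]/(4\theta)$. This identity holds for any total charge.

For (20), use (22) with $\varphi=1-\varepsilon^2z^2$. For (21), multiply (23) by $1-\varepsilon^2u^2$ and add to its right side the expression (22) for the polynomial $\varepsilon^2(u+z)$. Every point other than u is then acted on by $\varphi=(1-\varepsilon^2z^2)/(u-z)$.

In both cases φ is smooth on $[s,1/\varepsilon]$ and vanishes at $\pm1/\varepsilon$. Since h(2θ) = 1, the terms at the $z_j$ are divergences. Changing variables along the flow of φ gives
$$\int\Big[\varphi(s)\partial_sF+\sum_j\partial_{z_j}\big(\varphi(z_j)F\big)\Big]dz=\varphi(s)\,\partial_s\int F\,dz.$$
The bracket is F times a bounded function, which justifies the differentiation.

The terms at $\pm1/\varepsilon$ are multiplications. They produce the right sides of (20) and (21), because
$$2\varepsilon^k\big(h(b)+(-1)^kh(b')\big)=\chi_k.\qquad∎$$

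By (14) and Proposition 6, all σ-derivatives of B have locally uniform expansions on $\{t_i>0\}$. Coefficients of such expansions are unique, since μ/ν may be held at any value in [1, ∞). Thus (16) can be differentiated termwise, and Ξ times the left side of (19) solves (20)–(21) formally. In particular, $\Phi_*=\Xi B_*$ satisfies
$$\ell_{-1}\Phi_*=-\Phi_*,\qquad\mathcal S_i\Phi_*=0.\tag{24}$$

Define a linear map π on $\mathcal W$ by $\pi(v_0)=\Phi_*$ and $\pi(L_{-j}v')=\ell_j\pi(v')$ for j ≥ 0.

**Lemma 9.** For every $v'\in\mathcal W$,
$$\ell_{-1}\pi(v')=\pi(L_1v'),\qquad\mathcal S_i\pi(v')=\sum_{k\ge2}\sigma_i^{k-2}\pi(L_kv').$$

*Proof.* For $v'=v_0$ this is (24). We induct on the length of a monomial. The first identity follows from $[\ell_{-1},\ell_j]=(j+1)\ell_{j-1}$. For the second we use, with $u=\sigma_i$,
$$[\mathcal S_i,\ell_j]=2(j+1)u^j\mathcal S_i+\sum_{k=2}^{j+1}(j+k)u^{k-2}\ell_{j-k}+\frac c{12}(j^3-j)u^{j-2}.\tag{25}$$

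To check (25), put $\varphi(z)=z^{j+1}$. In $[\mathcal S_i,\ell_j]-2\varphi'(u)\mathcal S_i$, the points $l\ne i$ contribute $\mathcal L^l_\psi$, where
$$\psi(z)=\frac{\varphi(z)-\varphi(u)}{(z-u)^2}+\frac{\varphi'(z)-2\varphi'(u)}{z-u}=\sum_{k=2}^{j+1}(j+k)u^{k-2}z^{j-k+1}.$$
The point u contributes $\frac32\varphi''(u)\partial_i+\theta^{-1}h(-\theta)\varphi'''(u)$. Now (25) follows from
$$\psi(u)=\tfrac32\varphi''(u),\qquad\psi'(u)=\tfrac23\varphi'''(u),\qquad h(-\theta)\big(\theta^{-1}-\tfrac23\big)=\tfrac c{12}.$$

Apply (25) to $\pi(v')$. Using the induction hypothesis and $[\ell_j,u^{k-2}]=(k-2)u^{k+j-2}$, we get
$$\mathcal S_i\pi(L_{-j}v')=\sum_{k\ge2}u^{k-2}\,\pi\Big(L_{-j}L_kv'+(k+j)L_{k-j}v'+\tfrac c{12}(j^3-j)\delta_{kj}v'\Big).$$
The argument of π is $L_kL_{-j}v'$. ∎

By Lemma 9 and (5), the series $\pi(v)=\Xi\,U(\hat\ell)B_*$ also solves (20)–(21).

### 4.3 Uniqueness for the charges −θ

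Both sides of (19) have a *merging property*: coinciding points may be replaced by one point carrying their total charge. For B, and hence for each $B_{ij}$, this is clear from (13). The operators (17) preserve the property, because their flows preserve coincidences and their multiplicative terms depend only on the $\mathsf p_l$.

Let δ be a coefficient of the difference of the two sides of (19). We prove δ = 0 by induction on its total order and, for each order, on r.

The lower-order coefficients vanish, so Ξδ satisfies (24). The first equation there gives $\delta=e^{-s}G(t)$.

If r = 0, evaluate at s = 0. There B = 1 and $U(\hat\ell)B_*=U_A$, so G = 0.

Let r ≥ 1. The function G is real, symmetric and continuous on $[0,\infty)^r$, and smooth in the interior. It has polynomial growth by (18). It vanishes on the boundary, by merging and the induction on r.

The identity (23), applied to the σ's alone, gives $\mathcal S_i\Xi=0$. Therefore
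$$\Xi^{-1}\mathcal S_i\,\Xi=\frac1\theta\partial_i^2-\sum_{l\ne i}\frac{\theta^{-1}\gamma_l\,\partial_i+\partial_l}{\sigma_i-\sigma_l}.$$
Apply this to $e^{-s}G(t)$, multiply by $t_i$, and sum over i. Using $\gamma_0=A+r\theta$, and writing subscripts for t-derivatives, we obtain
$$\mathcal DG:=\frac1\theta\sum_i(t_iG_{ii}-AG_i)+\sum_{i<l}(t_i+t_l)\frac{G_i-G_l}{t_i-t_l}-rG=0.$$
For a smooth symmetric function, the quotient extends continuously to $t_i=t_l$, with value $\frac12(\partial_{t_i}-\partial_{t_l})^2G$. So the equation holds throughout the open orthant.

Take $H=(C_0+\sum t_i)^d$, with d larger than the growth exponent of G. For large $C_0$ we have $\mathcal DH<0$.

Suppose G is positive somewhere. For small λ > 0, the function G − λH then has a positive interior maximum. At that point its gradient vanishes and its Hessian is nonpositive, so $\mathcal D(G-\lambda H)<0$. But $\mathcal D(G-\lambda H)=-\lambda\mathcal DH>0$, a contradiction. The same argument applies to −G, so G = 0.

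### 4.4 General charges

By merging, (19) now holds whenever every $\gamma_i$, i ≥ 1, lies in $\{-\theta,-2\theta,\dots\}$.

Fix σ. Each coefficient δ of the difference belongs to $\mathcal C$, so it is holomorphic on the convex domain of γ in Proposition 7. This domain contains the product of half-planes $\{\operatorname{Re}\gamma_i<0\}$. There (18) applies with g = 0, so $\delta\prod_{i\ge1}(1-\gamma_i)^{-d}$ is bounded for large d.

A bounded holomorphic function on the left half-plane that vanishes at −θ, −2θ, … is zero, because these points violate the Blaschke condition. Applying this in each variable gives δ = 0 on the product of half-planes. The identity theorem completes the proof of Proposition 7. ∎

## 5. Proofs of the main results

### 5.1 The joint density

The points $\xi_i$ have density proportional to $\prod\xi_i^a\omega(\xi_i)\,|\Delta(\xi)|^{2\theta}$ on $(0,1/\varepsilon)$. In Section 4 take
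$$M=N-k,\qquad A=a+2\theta k,\qquad r=k,\qquad s=\xi_k,$$
$$(\sigma_1,\dots,\sigma_k)=(0,\xi_1,\dots,\xi_{k-1}),\qquad(\gamma_1,\dots,\gamma_k)=(a,2\theta,\dots,2\theta).$$
The partial sums of the $\gamma_i$ are at most A − 2θ. So Proposition 7 applies, and we may take $g=A_+$. Moreover $\gamma_0=2\theta$, T = s, and
$$\Xi=\prod_i\xi_i^a\,\Delta(\xi)^{2\theta},\qquad\ell_j=D_j+h(a)\delta_{j0}\quad(j\ge0).$$

Integrating out the last N − k points gives
$$f_k^{N,b}=d_k\,\mathsf r_k\,\Xi B.\tag{26}$$
The constant is a ratio of Selberg integrals [F, Ch. 4]. The case k = 1 is written out in [W, §3], and iterating it gives, with $a_j=a+2\theta j$,
$$d_k=\prod_{j=0}^{k-1}\frac{\Gamma(\theta)\,\theta^{a_j+1}}{\Gamma(a_j+1)\Gamma(a_j+1+\theta)},\qquad\mathsf r_k=\prod_{j=0}^{k-1}\ \prod_{\kappa=\nu,\mu}\frac{\Gamma(\kappa+a_j/2+1)}{\Gamma(\kappa-a_j/2)\,\kappa^{a_j+1}}.$$
Define $f_k=d_k\,\Xi B_*$.

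By Stirling's formula, $\mathsf r_k$ has an expansion in 1/ν and 1/μ with leading term 1. So by (16) and (19), the expansion of (26) is
$$\lambda_k\,U(\ell)f_k\tag{27}$$
for some scalar series $\lambda_k$ with constant term 1. From here on, constants may depend on a.

### 5.2 Proof of Theorem 1(i) and (iii)

Fix k. On $\{s\le N^{1/4}\}$, the remainder in (16) is integrable against Ξ, with the required order.

For the remaining region, put $\varpi=\log\frac{1+\varepsilon s}{1-\varepsilon s}\ge2\varepsilon s$. Since $1/(2\varepsilon)=\mu\nu/\theta$, formula (15) gives, for large N and all $s<1/\varepsilon$,
$$\log(e^{-s}\Omega)\le-\frac{\varpi}{2\varepsilon}+C\mu\varpi\le-\frac s2.$$
Also $\tilde t_i\le s$, so Lemma 5 gives $B\le Ce^{C\sqrt s-s/2}$. The coefficients of the expansion obey (18). The region $\{s>N^{1/4}\}$ therefore contributes less than any power of 1/N. Thus (27) is an asymptotic expansion in $L^1$, uniformly in b.

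It remains to find $\lambda_k$. Let f be obtained from $f_k$ by applying a product of the $D_l$. The local flow of $\sum\xi_i^{j+1}\partial_i$ preserves the chamber, and $D_jf\,d\xi$ is the Lie derivative of $f\,d\xi$ along it. Both f and $D_jf$ are integrable by (18). Hence
$$\int\varphi\,D_jf=-\int f\sum_i\xi_i^{j+1}\partial_i\varphi\tag{28}$$
for every smooth φ with bounded support in the closed chamber. Taking φ to depend only on $\xi_k$, we get
$$\int_{\xi_k\le s}D_jf=s^{j+1}\frac d{ds}\int_{\xi_k\le s}f.\tag{29}$$
By (18), the right side tends to 0 as s → ∞. So $\int D_jf=0$.

Integrating (27) now gives $1=\lambda_kU_a\int f_k$. Hence $\int f_k=1$ and $\lambda_k=1/U_a$, so (27) equals $\mathcal Vf_k$ with $\mathcal V=U/U_a$.

The truncation $\mathcal V_p$ agrees with $\mathcal V$ in all total degrees below 2p in (1/ν, 1/μ). This proves (i). The stated properties of the $V_{ij}$, and part (iii), follow from Lemma 4.

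### 5.3 Proof of Theorem 1(ii)

Let $\xi_k\le s_0$. Constants may depend on $s_0$ but not on k. Stirling's formula gives $d_k\le e^{Ck^2-c_0k^2\log k}$ for some $c_0>0$. Also $\Xi\le e^{Ck^2}\prod\xi_i^a$. Since K and g are O(k), (18) shows that every fixed product of the $D_j$ satisfies
$$|D_{j_1}\cdots D_{j_l}f_k|\le Ce^{-2k^2}\prod\xi_i^a.\tag{30}$$

Suppose $k\le\log N$. The coefficients and remainder constants in Stirling's expansion of $\mathsf r_k$ are $O(k^C)$, and those in (16) are $O(e^{Ck})$. So the error in (ii) is at most $CN^{-2p}e^{Ck}d_k\Xi$, which is sufficient.

Suppose $\log N<k\le N$. In (13) use $z-\xi_i\le z$ and $\omega(\xi_i)\le2$ to get $B\le2^k$. The inequality $\Gamma(x+y)/\Gamma(x)\le(x+y)^y$ for x, y > 0 shows that each factor of $\mathsf r_k$ is at most $3^{a_j+1}$. Hence $f_k^{N,b}$ also obeys the bound in (30). It does so trivially for k > N.

For $k>\log N$ we have $e^{-k^2}\le CN^{-2p}$. Bounding $f_k^{N,b}$ and $\mathcal V_pf_k$ separately completes the proof. ∎

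### 5.4 Proof of Corollary 2

Part (a) follows from Theorem 1(i) and (29). Formula (29) also shows that every $(s\partial_s)^lF_k$ is continuous and bounded.

For (b), write
$$\mathbb E\,z^{\#\{i:\,\xi_i\le s\}}=1+(z-1)\sum_{k\ge1}z^{k-1}\,\mathbb P(\xi_k\le s),$$
and sum the estimates of Theorem 1(ii). The bound (30) justifies termwise differentiation.

For (c), the correlation function is the sum, over k and over l-element sets I with max I = k, of the marginal of $f_k^{N,b}$ in the variables $\xi_I$. There are at most $2^k$ such sets for each k. By (28), taking these marginals commutes with the $D_j$. Now sum Theorem 1(ii) and use (30).

Formula (3) follows from
$$V_{10}=-\tfrac13\big(D_1+D_0^2+(2h(a)-1)D_0\big).$$
If its correction term vanished identically for k = 1, then $f_1$ would be a multiple of $s^{-2h(a)}e^{-s}$. But $f_1\sim d_1s^a$ as s → 0, and $a+2h(a)=a(a+2)/\beta$ is nonzero for a ≠ 0. ∎

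### 5.5 Proof of Corollary 3

We have $\mu+\nu=\beta\hat N$ and $\mu-\nu=b+\rho$. So η and ε² are rational functions of $\hat N^2$, and $\eta=1/(\beta\hat N^2)+O(\hat N^{-4})$. The point $x=s/(\theta\hat N^2)$ corresponds to
$$\xi=s\,\frac{1-(b+\rho)^2/(\beta\hat N)^2}{1-s/(\beta\hat N^2)}.$$
Insert this into Corollary 2 and expand in $\log(\xi/s)$. This is justified because all $(s\partial_s)^lG$ are bounded for bounded s. Only even powers of $\hat N$ occur, and the coefficient of $\hat N^{-2}$ is the one in (4). ∎
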